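\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\set}[1]{\{#1\}}

\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[The Stanley depth of the upper Koszul syzygies]{A short proof for the Stanley depth of the upper Koszul syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a field and $R=K[X_1,\dotsc,X_n]$. Katth\"an and Sieg showed that for $\lfloor n/2\rfloor\leq k<n$ the Stanley depth of the $k$-th syzygy module of $K$ over $R$ equals $n-1$. We give a short and self-contained proof of this theorem. It consists of one induction on symmetric chains in the Boolean algebra and one triangular matrix. It needs neither Hilbert decompositions nor lattice paths.
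\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Stanley decomposition writes a multigraded module over $R=K[X_1,\dotsc,X_n]$ as a direct sum of free modules over subrings generated by variables. The \emph{Stanley depth} measures how large these subrings can be chosen. Stanley \cite{sta82} conjectured that it is bounded below by the ordinary depth, and this was disproved by Duval, Goeckner, Klivans and Martin \cite{dgkm16}.

Let $M(n,k)$ be the $k$-th syzygy module of the residue field $K$. Bruns, Krattenthaler and Uliczka \cite{bku10} showed that its \emph{Hilbert depth}, an upper bound for the Stanley depth that depends only on the Hilbert series, is $n-1$ for $\lfloor n/2\rfloor\leq k<n$. They conjectured that the Stanley depth has the same value, confirmed this for $k\geq n-3$, and reduced the general case to $n=2k+1$. The conjecture was settled by Katth\"an and Sieg \cite{ks14}. The purpose of this paper is a simpler proof of their result:

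\begin{thm}[Katth\"an, Sieg]\label{mthm1}
Let $K$ be any field and let $\lfloor\frac n2\rfloor\leq k<n$. Then
$$\sdepth M(n,k)=n-1.$$
\end{thm}

The only earlier proof known to us is the one in \cite{ks14}. It starts from the Hilbert decomposition of \cite{bku10} and a criterion for lifting it to a Stanley decomposition. The criterion is verified by making a boundary matrix triangular with respect to the squashed order. This takes Aigner's formulas \cite{aig73} for the lexicographic matching and its inverse, a non-injective variant of the matching, and a comparison of maxima of lattice paths with an extra case for $n=2k+1$.

We keep two ideas of \cite{ks14}: generators are selected by the parity of an \emph{index}, and independence comes from a triangular matrix. In fact, up to the numbering of the variables we arrive at the same decomposition. What is new is the way it is verified. Firstly, we obtain the matching from the recursion of de Bruijn, Tengbergen and Kruyswijk \cite{btk51} and prove triangularity on \emph{all} levels of the Boolean algebra at once. With the restriction to the upper half gone, this is a direct induction on $n$, and no formula for the matching or the order is required. Secondly, we apply triangularity to the relations of $M(n,k)$ instead of its generators. Together with $\partial^2=0$ this yields spanning and independence at the same time, so the Hilbert decomposition, the lifting criterion and the extra case all disappear. The second step is the elimination familiar from algebraic discrete Morse theory \cite{jw09,sko06}, but we use no result of that theory. The only fact we quote is that the Koszul complex is the minimal free resolution of $K$.

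Section~\ref{sec:sd} recalls the definition of the Stanley depth, and Section~\ref{sec:chains} describes the chains and the index. In Section~\ref{sec:koszul} we write down the decomposition, reduce the theorem to an ordering lemma, and prove this lemma.

We write $[n]=\set{1,\dots,n}$, $G+s=G\cup\set{s}$, $G-s=G\setminus\set{s}$ and $X^G=\prod_{g\in G}X_g$. The \emph{facets} of a set $G$ are the sets $G-g$ with $g\in G$.

\section{Stanley Decompositions}\label{sec:sd}

The ring $R$ carries its usual $\ZZ^n$-grading. The \emph{support} of a multidegree $m\in\NN^n$ is the set of all $i$ with $m_i\neq0$.

\begin{dfn}
A \emph{Stanley decomposition} of a finitely generated $\ZZ^n$-graded $R$-module $M\neq0$ is a finite decomposition of vector spaces
$$M=\bigoplus_{i\in I}K[Z_i]\,y_i,$$
where each $y_i\in M$ is homogeneous, $Z_i\subseteq\set{X_1,\dots,X_n}$, and $K[Z_i]y_i$ is free over $K[Z_i]$ with basis $y_i$. The \emph{Stanley depth} $\sdepth M$ is the maximum of $\min_i|Z_i|$ over all such decompositions.
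\end{dfn}

If all $Z_i$ have $n$ elements, then the $y_i$ are an $R$-basis of $M$. Hence $\sdepth M\leq n-1$ unless $M$ is free.

\section{Chains in the Boolean Algebra}\label{sec:chains}

Following \cite{btk51}, we define a partition $\Pc_n$ of the power set of $[n]$ into chains. The partition $\Pc_0$ has one chain, whose only member is $\emptyset$. For $n\geq1$, each chain $C_0\subset\dots\subset C_r$ of $\Pc_{n-1}$ gives rise to the chains
\begin{equation}\label{eq:rec}
\begin{gathered}
C_0\subset C_0+n\subset C_1+n\subset\dots\subset C_r+n,\\
C_1\subset C_2\subset\dots\subset C_r
\end{gathered}
\end{equation}
of $\Pc_n$, where the second one is omitted if $r=0$. It is immediate by induction that every subset of $[n]$ lies in exactly one chain, that each step in a chain adds one element, and that the sizes of the first and the last member of a chain add up to $n$. In particular, the first member has at most $n/2$ elements. If $G$ is not the last member of its chain, we denote the next one by $G^+$.

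Up to reversing the order of $[n]$, these are the chains of the lexicographic matching used in \cite{bku10,ks14}; compare \cite{gk76}. We will not need this. The following notion is taken from \cite{ks14}.

\begin{dfn}
Let $G\subseteq W\subseteq[n]$. The \emph{index} $\ind_W(G)$ is the number of sets that come after $G$ in its chain and are contained in $W$. We call $G$ \emph{even} or \emph{odd} in $W$ according to the parity of its index.
\end{dfn}

If $T$ is odd in $W$, then $T^+$ exists, is contained in $W$ and is even. Conversely, an even set with more than $n/2$ elements is not the first member of its chain, and its predecessor is odd. Thus for $j\geq\lfloor n/2\rfloor$ the map $T\mapsto T^+$ is a bijection
\begin{equation}\label{eq:bij}
\set{\text{odd $j$-subsets of }W}\longrightarrow\set{\text{even $(j+1)$-subsets of }W}.
\end{equation}

\section{Stanley depth of the Koszul Syzygies}\label{sec:koszul}

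Let $F_j$ be the free $R$-module with basis $e_G$, where $G$ runs through the $j$-subsets of $[n]$ and $\deg e_G=\deg X^G$. In particular $F_{n+1}=0$. With the differential
$$\partial(e_G)=\sum_{g\in G}\pm X_g\,e_{G-g}$$
and the usual alternating signs, these modules form the Koszul complex, which is the minimal free resolution of $K$. So
$$M(n,k)\cong F_k/\partial F_{k+1},$$
and this module has projective dimension $n-k$. For $k<n$ it is not free, whence $\sdepth M(n,k)\leq n-1$. We write $\bar e_G$ for the class of $e_G$ in $M(n,k)$.

For $S\subseteq[n]$ put
$$Z_S=\begin{cases}
\set{X_1,\dots,X_n}\setminus\set{X_s}&\text{if }S^+=S+s,\\
\set{X_1,\dots,X_n}&\text{if $S$ is the last member of its chain.}
\end{cases}$$
Since $|Z_S|\geq n-1$, Theorem~\ref{mthm1} follows from the next statement.

\begin{thm}\label{mthm2}
For $\lfloor\frac n2\rfloor\leq k<n$ there is a Stanley decomposition
$$M(n,k)=\bigoplus_{(G,S)}K[Z_S]\,X^{S\setminus G}\,\bar e_G,$$
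where the sum runs over all pairs $G\subseteq S$ in a common chain of $\Pc_n$ such that $|G|=k$ and $|S|-k$ is even.
\end{thm}

\begin{exmp}
The chains of $\Pc_3$ are $\emptyset\subset3\subset23\subset123$, $\;2\subset12$ and $1\subset13$. For the maximal ideal $M(3,1)$ we obtain
$$K[X_1,X_3]X_3\ \oplus\ R\,X_1X_2X_3\ \oplus\ K[X_2,X_3]X_2\ \oplus\ K[X_1,X_2]X_1.$$
\end{exmp}

We deduce the theorem from the following lemma, which puts no condition on the sizes of the sets.

\begin{lem}\label{lem:order}
For every $W\subseteq[n]$ there is a total order $\prec$ on the odd subsets of $W$ with the following property: if $T$ is odd and $H\neq T$ is an odd facet of $T^+$, then $H\prec T$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{mthm2}]
The \emph{terms} $ue_G$, with $u\in R$ a monomial and $|G|=j$, form a $K$-basis of $F_j$. We call such a term \emph{even} if $G$ is even in the support $W$ of $\deg(ue_G)$. Let $U_j\subseteq F_j$ be the $K$-span of the even terms.

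A set $S\supseteq G$ in the chain of $G$ is the last member contained in $W$ if and only if $u\in K[Z_S]X^{S\setminus G}$, and in this case $\ind_W(G)=|S|-|G|$. Sorting the even terms by $G$ and $S$ therefore gives
$$U_k=\bigoplus_{(G,S)}K[Z_S]\,X^{S\setminus G}\,e_G,$$
with $(G,S)$ as in the theorem. So we have to show that $U_k$ maps bijectively onto $M(n,k)$, that is, $F_k=U_k\oplus\partial F_{k+1}$. We claim that
\begin{equation}\label{eq:split}
F_j=U_j\oplus\partial U_{j+1}\qquad\text{for }\lfloor n/2\rfloor\leq j\leq n.
\end{equation}

Fix a multidegree $m\in\NN^n$ with support $W$. The terms of degree $m$ are the elements $b_G=(X^m/X^G)\,e_G$ with $G\subseteq W$, and they satisfy $\partial(b_G)=\sum_{g\in G}\pm b_{G-g}$. Let $T$ run through the odd $j$-subsets of $W$. Then the classes of the $b_T$ are a basis of $(F_j/U_j)_m$, and by \eqref{eq:bij} the $b_{T^+}$ are a basis of $(U_{j+1})_m$. By Lemma~\ref{lem:order},
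$$\partial(b_{T^+})\equiv\pm b_T+\sum_{\substack{H\text{ odd facet of }T^+\\ H\prec T}}\pm b_H\pmod{U_j}.$$
Thus in each multidegree the map $U_{j+1}\to F_j/U_j$ induced by $\partial$ has a square triangular matrix with diagonal entries $\pm1$. So this map is bijective, which proves \eqref{eq:split}.

Now apply $\partial$ to \eqref{eq:split} for $j=k+1$. As $\partial^2=0$, we get $\partial F_{k+1}=\partial U_{k+1}$. Hence \eqref{eq:split} for $j=k$ reads $F_k=U_k\oplus\partial F_{k+1}$.
\end{proof}

It remains to construct the order.

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We use induction on $n$. For $n=0$ there are no odd sets. Let $n\geq1$ and $W'=W-n$. Indices in $W'$ always refer to $\Pc_{n-1}$, and $\prec'$ denotes the order on the odd subsets of $W'$ given by induction. In the notation of \eqref{eq:rec}, each subset of $W$ is of exactly one of the types
$$\text{(A) }\ C_i+n\ \text{ with }i\geq0,\qquad\text{(B) }\ C_0,\qquad\text{(C) }\ C_i\ \text{ with }i\geq1.$$
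For the types (A) and (C), respectively, we read off from \eqref{eq:rec} that
\begin{equation}\label{eq:ind}
\ind_W(C_i+n)=\ind_{W'}(C_i)\qquad\text{and}\qquad\ind_W(C_i)=\ind_{W'}(C_i).
\end{equation}
Define $\prec$ by listing the odd sets of type (A) first, then those of type (B), and then those of type (C). Within type (B) the order is arbitrary. Within each of the other two types we compare the underlying sets $C_i$ by $\prec'$; these are odd in $W'$ by \eqref{eq:ind}.

Let $T$ be odd and let $H\neq T$ be an odd facet of $T^+$. We check $H\prec T$ according to the type of $T$.
\begin{itemize}
\item[(A)] Here $T=C_i+n$ and $T^+=C_{i+1}+n$. The only facet of $T^+$ without $n$ is $C_{i+1}$. By \eqref{eq:ind} it has the same index as $T^+$, so it is even. Hence $H$ is of type (A), and $H-n\neq C_i$ is a facet of $C_{i+1}$ that is odd in $W'$. By induction $H-n\prec'C_i$.
\item[(B)] Here $T^+=T+n$. Every facet of $T^+$ other than $T$ contains $n$, so $H$ is of type (A).
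\item[(C)] Here $T=C_i$ and $T^+=C_{i+1}$, so $n\notin H$. Either $H$ is of type (B), or it is of type (C) and thus odd in $W'$. In the latter case $H\prec'C_i$ by induction.\qedhere
\end{itemize}
\end{proof}

\end{document}
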